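\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{A Short Proof of the Error Exponent Bound for the Maximal Information Gain Feedback Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and El Gamal showed that their maximal information gain feedback scheme achieves the capacity of every discrete memoryless channel, and they gave a lower bound on its error exponent. Their proof has separate arguments for the phases in which the pseudo posterior probability $s$ of the transmitted message is small, moderate, and close to one. This paper gives a short proof of the same theorem, for the same scheme and with the same exponent. The three phases are replaced by one estimate valid for all $s$: in each transmission, the increment of $\ln s$ is bounded by a constant times $1-s$, and its mean is at least a positive constant times $1-s$. The only result needed from the literature is Pinsker's inequality.
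\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{N}{oiseless} feedback leaves the capacity of a memoryless channel unchanged~\cite{shannon}, but it allows capacity to be reached by simple recursive schemes. Horstein~\cite{horstein} gave such a scheme for the binary symmetric channel, and Schalkwijk and Kailath~\cite{sk} gave one for the Gaussian channel. Shayevitz and Feder~\cite{sf11} identified both as instances of posterior matching. Variable-length schemes of this type have been analyzed through the drift of the posterior probability of the message, for example by Naghshvar, Javidi and Wigger~\cite{njw} and by Yavas~\cite{yavas}. For fixed-length codes, a recent preprint of Zong~\cite{zong} studies the best exponent over all feedback schemes. Our concern is the exponent of one particular scheme of low complexity.

That scheme is due to Li and El Gamal~\cite{leg}, who combined posterior matching with a random cyclic shift and a greedy choice of the input symbol. Their main theorem states that it achieves the capacity of a discrete memoryless channel (DMC) and bounds its error exponent at all rates below capacity. Shayevitz and Feder~\cite{sf16} later used the random shift to give a simple proof that a randomized form of posterior matching achieves capacity. Their encoder and decoder are different, and their theorem fixes the error probability and gives no exponent. The only proof of the theorem of~\cite{leg} that we know of is the original one.

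The original proof divides the transmission into three phases. The starting phase needs a two-sided estimate of a moment generating function, with a special argument for zero transition probabilities. The ending phase needs a Taylor series to identify the symbol that the encoder sends. The transition phase needs a uniform continuity argument in three variables. Two exponent functions are then spliced together, and convexity is used to show that the result is monotone.

In this paper, we prove the theorem without these steps. We (i) bound the mean information gain in all phases at once, by subtracting a multiple of the input pmf from the pmf induced by the message interval; (ii) deduce from the sign of this mean that the increments are bounded, even when the channel has zero transition probabilities; and (iii) replace the splicing by the minimum of two test functions.

Several ingredients come from~\cite{leg}: the reduction to a Markov chain, the comparison of the greedy rule with a random choice of input, the exponent $\gamma/(1-s)$, the upper estimate for short intervals, the differentiation argument in Appendix~\ref{app:sep}, and the test function $g$. We prove all of them here. Passing from a drift bound to an exponential moment is a standard technique (see Hajek~\cite{hajek}), as is taking the minimum of two test functions. Comparing one message with the mixture of all the others is in the spirit of the extrinsic Jensen--Shannon divergence of~\cite{njw}.

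Section~\ref{sec:scheme} recalls the scheme. Section~\ref{sec:analysis} states the theorem and derives it from two lemmas, which are proved in the appendices.
\smallskip

\noindent{\bf Remark 1}: Logarithms are natural. We write $\|\cdot\|$ for the $\ell_1$ norm, $D(\cdot\|\cdot)$ for relative entropy, and $|B|$ for the length of a subset $B$ of the circle $\mathbb{R}/\mathbb{Z}$. Pinsker's inequality~\cite[Lemma 11.6.1]{ct} states that $D(Q\|P)\ge\frac12\|Q-P\|^2$ for any two pmfs on a finite set.

\section{Maximal Information Gain Scheme}\label{sec:scheme}

Consider a DMC $p(y|x)$ with finite alphabets and causal noiseless feedback. Fix an input pmf $p(x)$ with cdf $F_X$, and let $P(y)=\sum_x p(x)p(y|x)$. We discard inputs with $p(x)=0$ and outputs with $P(y)=0$. We assume that the remaining input alphabet $\mathcal{X}=\{1,\dots,|\mathcal{X}|\}$ has at least two symbols. This is implicit in~\cite{leg}, since otherwise nothing is transmitted.

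Partition the circle into the \emph{cells} $\mathcal{I}_x=(F_X(x-1),F_X(x)]$, and put $p_{Y|W}(y|w)=p(y|x)$ for $w\in\mathcal{I}_x$. For an arc $A$ of positive length, let
\[
Q_A(y)=\frac{1}{|A|}\int_A p_{Y|W}(y|w)\,dw .
\]
This is the output pmf when the input is chosen by a uniform point of $A$.

The message $M$ is uniform over $N=\lceil e^{nR}\rceil$ values. The encoder and the decoder share i.i.d. uniform points $U_1,\dots,U_n$ of the circle. They both maintain a \emph{pseudo posterior probability} $s_i(m)$ for each message, starting from $s_0(m)=1/N$. At time $i$, the scheme of~\cite{leg} proceeds as follows.
\smallskip

\noindent 1) Closed arcs $A_i(1),\dots,A_i(N)$ of lengths $s_{i-1}(1),\dots,s_{i-1}(N)$ are laid end to end around the circle, starting at $U_i$.
\smallskip

\noindent 2) The encoder applies the \emph{maximal information gain} rule. With $A=A_i(M)$, it considers the symbols whose cells meet $A$, and sends one that maximizes
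\begin{equation}\label{eq:gain}
d_A(x)=\sum_{y:\,p(y|x)>0}p(y|x)\ln\frac{Q_A(y)}{P(y)}\in[-\infty,\infty).
\end{equation}
Ties are broken by any fixed measurable rule depending on $A$.
\smallskip

\noindent 3) After $Y_i$ is received, both sides set
\[
s_i(m)=\frac{1}{P(Y_i)}\int_{A_i(m)}p_{Y|W}(Y_i|w)\,dw .
\]
These numbers again sum to one.
\smallskip

The decoder finally outputs a message with the largest $s_n(m)$.

Let $S_i=s_i(M)$. Given $M$ and the past, with $S_{i-1}=s$, the arc $A=A_i(M)$ has length $s$ and a uniformly distributed left endpoint, and
\begin{equation}\label{eq:chain}
S_i/s=Q_A(Y_i)/P(Y_i).
\end{equation}
Thus $\{S_i\}$ is a Markov chain whose transition law does not depend on $M$, $N$ or $n$. By~\eqref{eq:chain}, maximizing~\eqref{eq:gain} is the same as maximizing the expected value of $\ln S_i$, which is how the rule is stated in~\cite{leg}. The state $1$ is absorbing, and Lemma~\ref{lem:gain} below shows that the state $0$ is never reached.

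\section{Analysis of the Error Probability}\label{sec:analysis}

Decoding is correct whenever $S_n>1/2$, so the error probability satisfies
\[
P_e^{(n)}\le\mathbb{P}\{S_n\le1/2\}.
\]
The error exponent is $E(R)=\limsup_{n\to\infty}-n^{-1}\ln P_e^{(n)}$. As in~\cite{leg}, define the ideal and the actual moment generating functions
\[
\phi(\rho)=\sum_{x,y:\,p(y|x)>0}p(x)p(y|x)\left(\frac{p(y|x)}{P(y)}\right)^{-\rho},
\qquad
\psi_s(\rho)=\mathbb{E}\left[(S_i/s)^{-\rho}\,\middle|\,S_{i-1}=s\right],
\]
and let
\[
\Psi=\inf_{\tau}\sup_{s\in(0,1)}\psi_s(\tau(s)),
\]
where $\tau$ ranges over the nondecreasing functions from $(0,1)$ to $[0,\infty)$.

\begin{defn}
A DMC has \emph{no redundant input symbols} if the pmfs $p(\cdot|x)$, $x\in\mathcal{X}$, are distinct.
\end{defn}

Deleting duplicate symbols does not change the capacity, so any DMC can be brought to this form. The following is Theorem~1 of~\cite{leg}.

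\begin{thm}\label{thm:main}
Suppose that the DMC has no redundant input symbols. Then $\Psi<1$, and for every $R<I(X;Y)$ the maximal information gain scheme satisfies
\begin{equation}\label{eq:main}
E(R)\ge\sup_{\rho>0}\left\{-\rho R-\ln\max(\phi(\rho),\Psi)\right\}>0 .
\end{equation}
With a capacity achieving input pmf, the scheme achieves the capacity.
\end{thm}

The proof also gives~\eqref{eq:main} with $\liminf$ in place of $\limsup$ in the definition of $E(R)$.

\subsection{Proof of Theorem~\ref{thm:main}}

The idea is to measure each increment of $\ln S_i$ in units of the probability left to the wrong messages. Condition on $S_{i-1}=s\in(0,1)$, and define the \emph{normalized increment}
\[
Z=\frac{\ln(S_i/s)}{1-s}.
\]
We show that $Z$ is bounded and has a positive mean, both uniformly in $s$.

Let $A$ be the arc of the transmitted message and $\bar A$ its complement. Since $P=sQ_A+(1-s)Q_{\bar A}$, we have
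\begin{equation}\label{eq:mix}
Q_A-P=(1-s)(Q_A-Q_{\bar A}).
\end{equation}
Let $\kappa$ be the smallest positive value of $p(x)p(y|x)$. Then every $p(x)$, every $P(y)$ and every nonzero $p(y|x)$ is at least $\kappa$. The first lemma contains all that we need to know about the greedy rule.

\begin{lem}[information gain]\label{lem:gain}
For every $s\in(0,1)$ and every arc $A$ of length $s$,
\[
\mathbb{E}[Z\,|\,A]\ge\frac{\kappa}{2}\,\|Q_A-Q_{\bar A}\|^2,
\qquad\text{and}\qquad
|Z|\le\kappa^{-2}\quad\text{almost surely}.
\]
\end{lem}

We prove this in Appendix~\ref{app:gain}. The second lemma does not involve the encoder. It says that a randomly placed arc and its complement can be told apart at the output, whatever their lengths.

\begin{lem}[separation]\label{lem:sep}
Let $\Delta(s)=\mathbb{E}\bigl[\|Q_A-Q_{\bar A}\|^2\bigr]$, where $A$ is a uniformly placed arc of length $s$. If the DMC has no redundant input symbols, then
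\[
\delta=\inf_{s\in(0,1)}\Delta(s)>0 .
\]
\end{lem}

We prove this in Appendix~\ref{app:sep}. The theorem now follows in three steps.
\smallskip

\noindent\emph{1) The bound $\Psi<1$.} By the two lemmas, $\mathbb{E}[Z]\ge\kappa\delta/2$ and $|Z|\le\kappa^{-2}$ for every $s$. Put $\gamma=\kappa^5\delta/4$. Since $\delta\le4$, we have $|\gamma Z|\le1$. The inequality $e^{-t}\le1-t+t^2$ for $|t|\le1$ gives
\[
\psi_s\left(\frac{\gamma}{1-s}\right)=\mathbb{E}\left[e^{-\gamma Z}\right]
\le1-\frac{\gamma\kappa\delta}{2}+\frac{\gamma^2}{\kappa^4}
=1-\frac{\kappa^6\delta^2}{16}.
\]
The function $s\mapsto\gamma/(1-s)$ is increasing, so $\Psi\le1-\kappa^6\delta^2/16<1$.
\smallskip

\noindent\emph{2) The error exponent.} Fix $\rho>0$ and $\lambda>\max(\phi(\rho),\Psi)$. We use one test function for each term of this maximum.

Since $\lambda>\Psi$, there is a nondecreasing $\tau\ge0$ with $\psi_s(\tau(s))\le\lambda$ for all $s\in(0,1)$. Define
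\[
g(s)=\exp\left(\int_s^{1/2}\frac{\tau(r)}{r}\,dr\right)\quad\text{for }0<s<1,\qquad g(1)=0 .
\]
This function is nonincreasing and is at least $1$ on $(0,1/2]$. For $s,s'\in(0,1)$ in either order, the monotonicity of $\tau$ gives $\int_s^{s'}\tau(r)r^{-1}dr\ge\tau(s)\ln(s'/s)$, that is,
\[
g(s')\le g(s)\,(s'/s)^{-\tau(s)}.
\]
The last inequality also holds for $s'=1$. Taking $s'=S_i$, and recalling that the state $1$ is absorbing, we obtain
\begin{equation}\label{eq:g}
\mathbb{E}[g(S_i)\,|\,S_{i-1}=s]\le\lambda g(s),\qquad 0<s\le1 .
\end{equation}

For the second test function, note that $A$ lies inside the cell $\mathcal{I}_x$ with probability at most $p(x)$. In that case $x$ is sent and $Q_A=p(\cdot|x)$. If $A$ lies inside no cell, it contains one of the $|\mathcal{X}|$ endpoints of the cells, which has probability at most $|\mathcal{X}|s$. Using $|Z|\le\kappa^{-2}$ on this event,
\[
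\psi_s(\rho)\le\phi(\rho)+|\mathcal{X}|\,s\,e^{\rho/\kappa^2}.
\]
Hence there is $\xi\in(0,1/2]$ such that $\psi_s(\rho)\le\lambda$ for $s\le\xi$. The function $h(s)=g(\xi)s^{-\rho}$ therefore satisfies
\begin{equation}\label{eq:h}
\mathbb{E}[h(S_i)\,|\,S_{i-1}=s]\le\lambda h(s),\qquad 0<s\le\xi .
\end{equation}

Let $V=\min(g,h)$. We claim that $\mathbb{E}[V(S_i)\,|\,S_{i-1}=s]\le\lambda V(s)$ for all $s\in(0,1]$. For $s\le\xi$, both~\eqref{eq:g} and~\eqref{eq:h} apply. For $s>\xi$, we have $g(s)\le g(\xi)\le h(s)$, so $V(s)=g(s)$ and~\eqref{eq:g} suffices. Since $V\ge0$ everywhere and $V\ge1$ on $(0,1/2]$,
\[
P_e^{(n)}\le\mathbb{P}\{S_n\le1/2\}\le\mathbb{E}[V(S_n)]\le\lambda^nV(1/N)\le g(\xi)\,N^{\rho}\lambda^n .
\]
The constant $g(\xi)$ does not depend on $n$ or $N$. Thus
\[
\liminf_{n\to\infty}-n^{-1}\ln P_e^{(n)}\ge-\rho R-\ln\lambda .
\]
Letting $\lambda$ decrease to $\max(\phi(\rho),\Psi)$ and taking the supremum over $\rho$ gives the first inequality in~\eqref{eq:main}.
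\smallskip

\noindent\emph{3) Capacity.} We have $\phi(0)=1>\Psi$ and $\phi'(0)=-I(X;Y)$. So as $\rho\downarrow0$,
\[
-\rho R-\ln\max(\phi(\rho),\Psi)=\rho\,(I(X;Y)-R)+O(\rho^2),
\]
which is positive for small $\rho>0$ when $R<I(X;Y)$. Hence $P_e^{(n)}\to0$ exponentially at every such rate. If the capacity is positive, a capacity achieving pmf uses at least two symbols, and choosing it completes the proof. \hfill$\square$
\smallskip

\noindent{\bf Remark 2}: The crude constant in step 1 serves only to show that $\Psi<1$. Step 2 uses the true value of $\Psi$, so nothing is lost in the exponent.

\section{Conclusion}\label{sec:conclusion}

We proved the theorem of Li and El Gamal from a single uniform estimate on the normalized increment $\ln(S_i/S_{i-1})/(1-S_{i-1})$. The proof never determines which symbol is sent when the message interval meets several cells. It only uses the fact that the greedy symbol does at least as well as every mixture of the available symbols.

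\appendices

\section{Proof of Lemma~\ref{lem:gain} (Information Gain)}\label{app:gain}

Write $Q=Q_A$ and $\bar Q=Q_{\bar A}$, and let $x^*$ be the transmitted symbol. By~\eqref{eq:chain}, $d_A(x^*)=(1-s)\,\mathbb{E}[Z\,|\,A]$.

Let $\alpha(x)=|A\cap\mathcal{I}_x|/s$ be the input pmf induced by $A$, so that $Q(y)=\sum_x\alpha(x)p(y|x)$. If $\alpha(x)>0$, then $d_A(x)$ is finite, and $d_A(x)\le d_A(x^*)$ by the greedy rule. Averaging~\eqref{eq:gain} under $\alpha$ and under $p$ gives
\begin{equation}\label{eq:averages}
\sum_{x:\,\alpha(x)>0}\alpha(x)d_A(x)=D(Q\|P),\qquad
\sum_x p(x)d_A(x)=-D(P\|Q)\le0 .
\end{equation}
Since the pmf $p$ gains nothing, we remove a multiple of it from $\alpha$. Put $\eta=\min\{1,(1-s)/\kappa\}$. Then
\[
\alpha(x)\ge(1-\eta)p(x)\quad\text{for all }x.
\]
This is trivial if $\eta=1$. Otherwise $1-s=\eta\kappa\le\eta p(x)$, and $\alpha(x)\ge|A\cap\mathcal{I}_x|\ge p(x)-(1-s)$. Hence
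\[
\alpha=(1-\eta)p+\eta\beta
\]
for a pmf $\beta$ whose support is contained in that of $\alpha$. The average of $d_A$ under $\beta$ is at most $d_A(x^*)$, so~\eqref{eq:averages} yields
\[
D(Q\|P)\le\eta\,d_A(x^*).
\]
(When $\eta=1$ the term in $p$ is absent, and when $\eta<1$ every $d_A(x)$ is finite.) Now $\eta\le(1-s)/\kappa$, Pinsker's inequality and~\eqref{eq:mix} give
\[
\mathbb{E}[Z\,|\,A]=\frac{d_A(x^*)}{1-s}\ge\frac{\kappa\,D(Q\|P)}{(1-s)^2}\ge\frac{\kappa}{2}\,\|Q-\bar Q\|^2 .
\]

To bound $Z$, let $z(y)$ be its value when $Y_i=y$. By $\ln t\le t-1$ and~\eqref{eq:mix},
\[
z(y)=\frac{1}{1-s}\ln\frac{Q(y)}{P(y)}\le\frac{Q(y)-\bar Q(y)}{P(y)}\le\frac1\kappa .
\]
Therefore, for every $y$ with $p(y|x^*)>0$,
\[
0\le\mathbb{E}[Z\,|\,A]\le p(y|x^*)\,z(y)+\frac1\kappa .
\]
Since $p(y|x^*)\ge\kappa$, this gives $z(y)\ge-\kappa^{-2}$. Thus $|Z|\le\kappa^{-2}$ almost surely. \hfill$\square$

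\section{Proof of Lemma~\ref{lem:sep} (Separation)}\label{app:sep}

For $A=[u,u+s]$, the quantity $\|Q_A-Q_{\bar A}\|^2$ is at most $4$ and is continuous in $(u,s)$ for $0<s<1$. So $\Delta$ is continuous on $(0,1)$.

As $s\to0$ with $u$ in the interior of $\mathcal{I}_x$, we have $Q_A\to p(\cdot|x)$ and $Q_{\bar A}\to P$. By bounded convergence,
\[
\lim_{s\to0}\Delta(s)=\sum_x p(x)\,\|p(\cdot|x)-P\|^2>0,
\]
because the pmfs $p(\cdot|x)$ are not all equal. Exchanging $A$ and $\bar A$ shows that $\Delta(s)=\Delta(1-s)$, so the limit at $1$ is the same. Thus $\Delta$ extends continuously to $[0,1]$, and it remains to show that it has no zero in $(0,1)$.

Suppose that $\Delta(s)=0$ for some $s\in(0,1)$. By continuity in $u$ and~\eqref{eq:mix}, $Q_A=P$ for every arc of length $s$, that is,
\[
\int_u^{u+s}p_{Y|W}(y|w)\,dw=sP(y)\quad\text{for all }u\text{ and }y.
\]
The integrand is left continuous, so the left derivative in $u$ gives $p_{Y|W}(\cdot|u+s)=p_{Y|W}(\cdot|u)$ for all $u$. As there are no redundant symbols, $u$ and $u+s$ always lie in the same cell. Rotation by $s$ therefore maps the arc $\mathcal{I}_1$, which is not the whole circle, onto itself, and so fixes its right endpoint. This is impossible for $0<s<1$. \hfill$\square$

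\begin{thebibliography}{11}

\bibitem{shannon} C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, 1956.

\bibitem{horstein} M.~Horstein, ``Sequential transmission using noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~9, no.~3, 1963.

\bibitem{sk} J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, no.~2, 1966.

\bibitem{sf11} O.~Shayevitz and M.~Feder, ``Optimal feedback communication via posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, 2011.

\bibitem{njw} M.~Naghshvar, T.~Javidi, and M.~Wigger, ``Extrinsic Jensen--Shannon divergence: Applications to variable-length coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015.

\bibitem{yavas} R.~C. Yavas, ``Posterior matching over binary-input memoryless symmetric channels: Non-asymptotic bounds and low-complexity encoding,'' arXiv:2604.03038, 2026.

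\bibitem{zong} Y.~Zong, ``Fixed-length feedback reliability of finite discrete memoryless channels,'' arXiv:2612.28071, 2026.

\bibitem{leg} C.~T. Li and A.~El~Gamal, ``An efficient feedback coding scheme with low error probability for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~6, 2015; arXiv:1311.0100.

\bibitem{sf16} O.~Shayevitz and M.~Feder, ``A simple proof for the optimality of randomized posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016; arXiv:1507.08929.

\bibitem{hajek} B.~Hajek, ``Hitting-time and occupation-time bounds implied by drift analysis with applications,'' \emph{Adv. Appl. Probab.}, vol.~14, no.~3, 1982.

\bibitem{ct} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\end{thebibliography}

\end{document}
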